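\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz-cd,hyperref}
\newcommand\Z{\mathbb Z}\newcommand\C{\mathbb C}\newcommand\PP{\mathbb P}
\newcommand\G{\mathbb G}\newcommand\LL{\mathbb L}\newcommand\OO{\mathcal O}
\newcommand\HH{\mathcal H}\newcommand\cS{\mathcal S}\newcommand\fT{\mathfrak T}
\newcommand\fW{\mathfrak W}\newcommand\Mb{\overline{\mathcal M}}
\DeclareMathOperator\Nm{Nm}\DeclareMathOperator\Tr{Tr}\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\Hilb{Hilb}\DeclareMathOperator\Res{Res}
\newtheorem*{Untheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{The integral Chow ring of spaces of stable maps}
\author{Claude}
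\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a presentation of the integral Chow ring of the Kontsevich stack of pointed genus zero stable maps to $\PP^r$, for every $r$, every degree, and every positive number of markings. As intermediate steps, we compute the Chow ring of a stack of trees of affine spaces and prove a product formula for Euler classes on Hilbert schemes of nodal curves.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Mb=\Mb_{0,n+1}(\PP^r,d)$ be the stack of stable maps of genus zero and degree $d$, with markings $p_0,\dots,p_n$. We work over $\C$, assume $n\ge0$ and $r,d\ge1$, and put $N=r+1$. Maps without markings are discussed in Section \ref{sec:unmarked}.

A stable map consists of a pointed curve $C$, a line bundle $L$, and $N$ sections of $L$ with no common zero. This gives a diagram
$$\begin{tikzcd}
\Mb \arrow[r,hook,"\text{open}"] \arrow[dr] & E^{\oplus N} \arrow[d]\\ & \fT^1
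\end{tikzcd}$$
where $\fT^1$ parametrizes $(C,p_0,\dots,p_n,L)$ and $E$ has fibers $H^0(C,L)$.

In degree zero the integral Chow ring follows from Keel's theorem \cite{Keel}. In positive degree and with rational coefficients, the divisor classes were described in \cite{Pan}, the unmarked spaces were studied in \cite{BO}, and the ring $A^*(\Mb)_{\mathbb Q}$ was computed by Musta\c t\u a and Musta\c t\u a \cite{MM07,MM08}. With integer coefficients, Cavalieri and Fulghesu treated the open locus of unmarked maps with smooth source, for $d$ odd \cite{CF23} and for $d=2$ \cite{CF26}. Here we compute the integral Chow ring of $\Mb$ for all $n,r,d$. It contains torsion coming from stabilizers, which include iterated wreath products of cyclic groups.

By a \emph{tree} we mean the dual graph $\Gamma$ of a stable map, with its degrees $d_v$ and legs $1,\dots,n$, rooted at the vertex $o$ carrying $p_0$. We write $v\le w$ if $v$ lies on the path from $o$ to $w$, and $v\wedge w$ for the greatest lower bound. We identify the set $E(\Gamma)$ of edges with the set of vertices $w\neq o$, and denote the parent of $w$ by $w^-$. Let
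$$G_\Gamma=\G_m^2\times\big(\G_m^{E(\Gamma)}\rtimes\Aut\Gamma\big),$$
and let $H,\psi,T_w$ be the standard characters of its torus. Put
$$D_w=\sum_{v\ge w}d_v,\qquad \psi_w=\psi-\sum_{o<v\le w}T_v,\qquad H_w=H+\sum_{v\not\ge w}d_v\,\psi_{v\wedge w}.$$
The generators form a ring
$$\cS=\bigoplus_{(\Gamma,a)}A^*(B\Aut(\Gamma,a))[H,\psi]\ \subset\ \prod_\Delta A^*(BG_\Delta).$$
The sum is over trees with a function $a:E(\Gamma)\to\Z_{>0}$, up to isomorphism, and the product is over trees. On $\Mb$ the classes $H$ and $\psi$ become the hyperplane class and the cotangent class at $p_0$, and the $T_w$ become the branches of the boundary divisor.

The relations involve the series
$$G(h,z)=\sum_{j\ge0}\frac{u^j}{j!\,z^j}\prod_{i=0}^{j-1}(h-iz)^N,\qquad K_a(h,z)=\frac{G(h+az,z)}{G(h,z)}.$$
We will see that $K_a\in\Z[h,z][[u]]$, and that there is a series $R\in\cS[[u]]$ with components
$$R|_\Delta=K_d(H,\psi)\cdot\Nm_{w\in E(\Delta)}\frac{K_{D_w}(H_w,\psi_w)}{K_{D_w}(H_w,\psi_{w^-})}.$$
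Here $\Nm$ is the multiplicative transfer, which refines the product over $w$.

\begin{Untheorem}[\ref{main} Chow ring of the space of stable maps]
The ring homomorphism $\cS\to A^*(\Mb)$ is surjective. Its kernel is generated as a group by the classes $\xi_*(\alpha\cdot\varrho_\sigma)$ pushed forward from the stratum of a tree $\Gamma$ with a decoration $\sigma$. Here $\alpha\in A^*(BG_{\Gamma,\sigma})$, where $G_{\Gamma,\sigma}\subset G_\Gamma$ is the stabilizer of $\sigma$, and there are three types of decoration.
\begin{enumerate}
\item[(I)] A partition of the children and legs of each vertex into blocks $B$, not all singletons, with $\varrho_\sigma=c_{top}\big(\bigoplus_B(\C^B/\C)\otimes V_B\big)$.
\item[(II)] A nonempty set of vertices, with $\varrho_\sigma=\Nm_{v\in\sigma}H_v^N$.
\item[(III)] A nonzero function on the vertices with $0\le\sigma(v)\le d_v$, with $\varrho_\sigma=\Nm_v R_{v,\sigma(v)}$.
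\end{enumerate}
\end{Untheorem}

In (I), $V_B$ is the line bundle of class $\psi_y$, where $y$ is the vertex at which the members of $B$ branch apart. In (III), $R_{v,j}$ is the coefficient of $u^j$ in the series $R$ of the vertex $v$. Formula \eqref{restriction} below writes each relation as an element of $\cS$, using only restriction, transfer and norm for finite groups and their extensions by tori. The groups $\Aut(\Gamma,a)$ are products of iterated wreath products of symmetric groups; see \cite{Tot} for the Chow rings of symmetric groups and of wreath products.

To obtain the generators, we replace each component of the curve by a projective space of large dimension $M$. This gives a stack $\fT^M$.

\begin{Untheorem}[\ref{stable} Chow ring of the stack of trees]
For $i<M$ we have $A^i(\fT^M)\cong\cS^i$.
\end{Untheorem}

Passing from $\fT^M$ to $\fT^1$ imposes (I), and removing base points imposes (II) and (III). The base point relations first appear as pushforwards from Hilbert schemes of the universal curve. Our last ingredient evaluates them.

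\begin{Untheorem}[\ref{product} Product formula]
In $A^*(\fT^1)[[u]]$, modulo the relations of type \textup{(II)}, we have
$$\sum_{j\ge0}u^j\,\pi_*\big(c_j(L^{[j]})^N\big)=R,$$
where $\pi:\Hilb^j(C/\fT^1)\to\fT^1$ and $L^{[j]}$ is the tautological bundle.
\end{Untheorem}

Several of the methods have precedents. Rationally, $\cS$ is obtained by adjoining $H$ and $\psi$ to a ring of piecewise polynomials as in \cite{MPS}. The relations (I) are an equivariant form of those of \cite{FY}. Related stacks of curves are studied in \cite{Oes,BS}. Relations from forms with a common or repeated factor appear in \cite{Vis,CF23}, and contracting tails in order of size goes back to \cite{MM07}.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Transfers and norms}

We use the Chow groups of Edidin and Graham \cite{EG} for quotient stacks of finite type over $\C$. We write $e(V)$ for the top Chern class of a vector bundle $V$.

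Let $f:Y'\to Y$ be a finite \'etale cover of smooth stacks, of degree $m$. We write $\Tr=f_*$, and $\Res$ for Weil restriction along $f$. We recall the multiplicative transfer of Fulton and MacPherson \cite{FM}; see also \cite{BH}.

\begin{definition}
A cycle $z$ on $Y'$, or on one of its approximations, gives an $S_m$-invariant cycle $z^{\times m}$. Its class in $A^*([Y'^m/S_m])$ depends only on the class of $z$. The \emph{norm} $\Nm(z)$ is its pullback along the map $Y\to[Y'^m/S_m]$ defined by $f$.
\end{definition}

When the fibers of $f$ are sets $A$ of edges or vertices, we write $\Nm_{w\in A}$.

\begin{proposition}\label{norms}
Norms have the following properties.
\begin{enumerate}
\item They are multiplicative, transitive, and compatible with pullback.
\item $\Nm e(V)=e(f_*V)$.
\item Let $g:Z\to Y'$ be proper and representable, with $Z$ smooth. If the $m$ conjugates of $g$ are transverse, then $\Nm(g_*\alpha)=(\Res g)_*\Nm(\alpha)$.
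\item $\Nm(\sum_{i\in I}\alpha_i)=\Tr\Nm(\alpha_{i(\cdot)})$, where the transfer is from the cover of $Y$ parametrizing functions $i(\cdot)$ from the fibers of $f$ to $I$.
\end{enumerate}
\end{proposition}
\begin{proof}
External powers commute with products, pullbacks, top Chern classes and proper pushforwards. This gives (1) and (2), and it gives (3) by transverse base change. Part (4) is (3) for $Z=Y'\times I$.
\end{proof}

We define the norm of a power series by $\Nm(\sum\alpha_ju^j)=\Tr\big(\Nm(\alpha_{j(\cdot)})u^{\sum j(\cdot)}\big)$. The same properties hold.

A norm of a polynomial in first Chern classes is pulled back from some $B(\G_m^k\wr S_m)$. It therefore makes sense as an operational class when $Y$ is singular, and identities on $B(\G_m^k\wr S_m)$ pull back to $Y$.

\begin{lemma}\label{wreath}
Let $X\to Y$ be the classifying stack of $\Res\G_m$, and let $x$ be the first Chern class of the universal line bundle on $X\times_YY'$. For a multiset $\lambda$ of $m$ nonnegative integers, let $Y_\lambda\to Y$ parametrize functions $a$ on the fibers of $f$ with values $\lambda$. Then
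$$\bigoplus_\lambda A^*(Y_\lambda)\longrightarrow A^*(X),\qquad \alpha_\lambda\longmapsto\Tr\big(\alpha_\lambda\Nm(x^a)\big)$$
is an isomorphism. In particular $\Nm(x)$ is not a zero divisor.
\end{lemma}
\begin{proof}
Approximate $X$ by $\Res\PP^l$. This is stratified by the stacks $\Res(\PP^{l-a}\smallsetminus\PP^{l-a-1})$, which are vector bundles over the $Y_\lambda$. The class of $\Res\PP^{l-a}$ is $\Nm(x^a)$, so the map is surjective.

Given a nonzero element of the kernel, choose $\alpha_\lambda\ne0$ with $\sum\lambda$ minimal. Pull the relation back to $\Res\PP^a\to Y_\lambda$ and push it forward to $Y_\lambda$. On $\Res\PP^a$ the class $\Nm(x^b)$ vanishes unless $b\le a$, since otherwise it is the Euler class of a bundle with a nowhere vanishing section. For $b=a$ it is the class of a section of $\Res\PP^a\to Y_\lambda$. We get $\alpha_\lambda=0$, a contradiction.

Finally, multiplication by $\Nm(x)$ replaces $a$ by $a+1$.
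\end{proof}

We will also use two consequences of excision. The first is the argument of Atiyah and Bott \cite{AB}.

\begin{lemma}\label{excision}
Let $Y=Y_1\sqcup\dots\sqcup Y_k$ be a stratification with each $Y_{\ge i}$ closed.
\begin{enumerate}
\item Suppose that $Y$ and the $Y_i$ are smooth, and that the Euler classes of the normal bundles are not zero divisors. Then $A^*(Y)\to\prod A^*(Y_i)$ is injective. If the hypothesis holds for products of degree $<M$, the conclusion holds in degrees $<M$.
\item Choose classes in each $A_*(Y_{\ge i})$ whose restrictions generate $A_*(Y_i)$. Then their pushforwards generate $A_*(Y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
A class on $Y_{\le i}$ that vanishes on $Y_{<i}$ is the pushforward of some $\beta\in A_*(Y_i)$. This gives (2) by induction. In (1), the restriction of that class to $Y_i$ is $\beta$ times the Euler class, so it vanishes only if $\beta=0$.
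\end{proof}

\section{The Chow ring of the stack of trees}

In this section we construct $\fT^M$ and compute its Chow ring in low degrees. In Sections 3--5 we also allow $d=0$. The stability of a tree means that
$$c_v:=2d_v+\#\{\text{children and legs of }v\}-1>0\quad\text{for all }v.$$
The numbers $c_v$ add when an edge is contracted.

\subsection{Trees of affine spaces}

The following is a variant of the trees of projective spaces of \cite{CGK}.

\begin{definition}
A \emph{$\Gamma$-diagram} over a scheme consists of:
\begin{itemize}
\item a line bundle $\HH$;
\item for each vertex $v$, a line bundle $V_v$ and a torsor $\LL_v$ under $V_v^{\oplus M}$;
\item for each edge $w$, a linear map $t_w:V_w\to V_{w^-}$ and an affine map $\LL_w\to\LL_{w^-}$ with linear part $t_w^{\oplus M}$, in coordinates $x_{w^-}=z_w+t_wx_w$;
\item for each leg at $v$, a section of $\LL_v$.
\end{itemize}
An edge with $t_w$ invertible can be contracted. Over a geometric point, after all such edges are contracted, each child and each leg of a vertex $v$ marks a point of $\LL_v$. We impose the open condition that these points are distinct.

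The objects of $\fT^M$ are \'etale locally diagrams. Its isomorphisms are \'etale locally isomorphisms of diagrams, after contraction of edges.
\end{definition}

The stack of $\Gamma$-diagrams is open in a quotient of an affine space by a linear group. These stacks form a representable \'etale cover of $\fT^M$, whose overlaps are glued from the stacks of diagrams for common contractions. So $\fT^M$ is a smooth algebraic stack of finite type, and the $t_w$ define a normal crossings divisor on it.

For a vertex $w$ of a diagram, put $\HH_w=\HH\otimes\bigotimes_{y\not\ge w}V_{y\wedge w}^{\otimes d_y}$.

\begin{proposition}\label{curves}
The stack $\fT^M$ is a quotient stack. For $M=1$ it is the stack of pointed nodal genus zero curves $C$ with a line bundle $L$ whose multidegree makes the dual graph a stable tree. Let $q_o=p_0$, and over $t_w=0$ let $q_w$ be the node of the edge $w$. Then the fiber of $L$ at $q_w$ is canonically $\HH_w$.
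\end{proposition}
\begin{proof}
Let $P_v$ be the projective completion of $\LL_v$, with hyperplane at infinity $\infty_v$. Where all $t_w$ are invertible the $P_v$ are identified. Let $C\subset\prod P_v$ be the closure of this diagonal.

Near a point where all $t_w$ vanish, $C$ is obtained from $P_o$ by blowing up the ideals $(x_{w^-}-z_w,t_w)$, moving away from the root. Each center is a section of the smooth locus over the Cartier divisor $t_w=0$, so $C$ is flat. Both $C$ and the relatively ample bundle $\OO(\sum c_v\infty_v)$ are compatible with contraction, so they descend to $\fT^M$. Stabilizers act faithfully on the sum of $\HH$ and the direct image of a high power of this bundle. Hence $\fT^M$ is a quotient stack \cite[Lemma 2.12]{EHKV}.

For $M=1$, the family $C$ is a nodal curve, with equations $(x_{w^-}-z_w)\,x_w^{-1}=t_w$ at the nodes and with $p_0$ at infinity. The bundle
$$L=\HH\otimes\bigotimes_yV_y(\infty_y)^{\otimes d_y}$$
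has multidegree $(d_y)$ and fiber $\HH$ at $p_0$. In genus zero these data determine a line bundle. The resulting map to the stack of curves with a line bundle is an isomorphism on each stratum, and the $t_w$ are the smoothing parameters of the nodes. So the map is \'etale, and hence an isomorphism.

If $y\ge w$, then $q_w$ maps to $\infty_y$, where $V_y(\infty_y)$ is trivial. Otherwise let $v=y\wedge w$, and let $z\in\LL_v$ be the image of the origin of $\LL_y$. Away from the branch at $v$ containing $y$, the map $V_y\to V_v$ induces an isomorphism $V_y(\infty_y)\cong V_v(\infty_v)$, since it sends the generator $x_y$ to $x_v-z$. As $q_w$ maps to a finite point of $P_v$, the fiber there is $V_v$.
\end{proof}

\subsection{Strata classes}

Let $\sigma$ be a combinatorial decoration of $\Gamma$. The stack $\fT^M(\Gamma,\sigma)$ parametrizes an object of $\fT^M$, a set of edges on which $t=0$, and a decoration of the tree obtained by contracting all other edges, such that the result is isomorphic to $(\Gamma,\sigma)$. It is smooth, and $\xi:\fT^M(\Gamma,\sigma)\to\fT^M$ is finite and unramified.

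In a chart of $\Delta$-diagrams, a vertex $v$ of $\Gamma$ corresponds to a subtree of $\Delta$, whose root we also call $v$. On the \'etale cover where $v$ is chosen we have the classes
$$\psi_v=c_1(V_v),\qquad H_v=c_1(\HH_v),\qquad T_v=c_1(V_{v^-}\otimes V_v^{-1}),$$
all formed in $\Delta$. Together with $H=H_o$ and $\psi=\psi_o$, the $T_v$ define a map $\fT^M(\Gamma,\sigma)\to BG_{\Gamma,\sigma}$, along which we pull back classes without comment. The normal bundle of $\xi$ has Euler class $\Nm_{w\in E(\Gamma)}T_w$.

Write $\beta|_\Delta$ for the restriction to the locally closed stratum with tree $\Delta$. There $\psi_w$ and $H_w$ are given by the formulas of the introduction. The excess intersection formula gives
\begin{equation}\label{restriction}
(\xi_*\beta)|_\Delta=\sum\Tr\big(\beta|_\Delta\cdot\Nm_{w\in E(\Gamma)}T_w\big).
\end{equation}
The sum is over the $\Aut\Delta$-orbits of decorated contractions of $\Delta$ isomorphic to $(\Gamma,\sigma)$, and each transfer is from the stabilizer.

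For $a:E(\Gamma)\to\Z_{>0}$ and $\alpha\in A^*(B\Aut(\Gamma,a))[H,\psi]$, put
$$[\Gamma,a,\alpha]=\xi_*\big(\alpha\cdot\Nm_wT_w^{a(w)-1}\big).$$
We grade $\cS$ by giving this term the degree $\deg\alpha+\sum a(w)$. Formula \eqref{restriction} defines a map $\cS\to\prod_\Delta A^*(BG_\Delta)$ that does not depend on $M$.

\begin{theorem}[Chow ring of the stack of trees]\label{stable}
This map embeds $\cS$ as a subring. The classes $[\Gamma,a,\alpha]$ define a surjection $\cS\to A^*(\fT^M)$, which is an isomorphism of rings in degrees $<M$.
\end{theorem}
\begin{proof}
The stratum of $\Delta$ is open in the quotient of the affine space of positions of children and legs by a split extension of $G_\Delta$ by a unipotent group. Its complement has codimension at least $M$. So $A^*(BG_\Delta)$ surjects onto its Chow ring, bijectively in degrees $<M$.

By Lemmas \ref{wreath} and \ref{excision}, the classes $[\Gamma,a,\alpha]$ generate $A^*(\fT^M)$, and restriction to the strata is injective in degrees $<M$.

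Expand the $\Gamma$-component of an element of $\cS$ as in Lemma \ref{wreath}. By \eqref{restriction}, for $a>0$ the coefficient of $\Nm(T^a)$ is exactly the $(\Gamma,a)$-term of the element. So $\cS\to\prod A^*(BG_\Delta)$ is injective. In degrees $<M$ its image is the image of $A^*(\fT^M)$. Since $M$ is arbitrary, that image is a subring.
\end{proof}

The last paragraph also shows how to expand a class in terms of the generators, once its components are known.

\subsection{Products over the nodes}

Suppose we are given series $\Phi_w\in1+T_w\,\Z[H_w,\psi_w,T_w][[u]]$, depending only on $D_w$ and on the number of legs beyond the edge $w$. Define
$$\Pi(\Phi)=\sum_\Gamma\xi_*\Nm_{w\in E(\Gamma)}\frac{\Phi_w-1}{T_w}.$$
By \eqref{restriction} and Proposition \ref{norms}(4), we have $\Pi(\Phi)|_\Delta=\Nm_{w\in E(\Delta)}\Phi_w$. Therefore $\Pi(\Phi\Phi')=\Pi(\Phi)\Pi(\Phi')$ in $\cS[[u]]$.

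Lemma \ref{twist} will show that $K_a$ has integral coefficients. We may thus set
$$R=K_d(H,\psi)\cdot\Pi\left(\frac{K_{D_w}(H_w,\psi_w)}{K_{D_w}(H_w,\psi_w+T_w)}\right).$$

Let $v$ be a vertex of $\Gamma$. Keep the subtree over $v$, turn its outgoing edges into legs, and replace $\HH$ by $\HH_v$. This is a smooth map from the cover of $\fT^M(\Gamma)$ where $v$ is chosen to a stack of trees of degree $d_v$. We define $\sum_jR_{v,j}u^j$ as the pullback of the series $R$ of that stack. By Proposition \ref{curves}, for $M=1$ this map sends $(C,L)$ to $(C_v,L|_{C_v})$, where $C_v$ is the subcurve over $v$.

\section{The Chow ring of the stack of curves}

We now descend from large $M$ to $M=1$. The inclusion of the first coordinate defines $s:\fT^1\to\fT^M$. It preserves $\HH$, the $V_v$ and the $t_w$, so $s^*$ preserves all the classes defined above. In particular $\cS\to A^*(\fT^1)$ is a surjective ring homomorphism.

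Let $\sigma$ be of type (I), and let $B$ be a block. In a chart $\Delta$ of $\fT^M(\Gamma,\sigma)$, the members of $B$ are edges and legs of $\Delta$. Let $y$ be the largest vertex that precedes all of them, and put $V_B=V_y$ and $\LL_B=\LL_y$. These are compatible with contraction.

\begin{theorem}\label{collisions}
The kernel of $\cS\to A^*(\fT^1)$ is generated as a group by the classes of type \textup{(I)}.
\end{theorem}
\begin{proof}
We work in degrees $<M$. Let $U\subset\fT^M$ be the open substack where the marked points of each $\LL_v$ have distinct first coordinates. It contains the image of $s$, and projection to the first coordinate gives $U\to\fT^1$. Both maps preserve the classes $[\Gamma,a,\alpha]$. So an element of $\cS$ vanishes on $\fT^1$ if and only if it vanishes on $U$. By excision the kernel is the image of $A_*(Z)$, where $Z=\fT^M\smallsetminus U$.

Stratify $Z$ by the tree $\Gamma$ and the partition $\sigma$ that records which first coordinates agree. Order the pieces by the number of edges, and then by decreasing number of blocks. Each piece is open in the quotient of an affine space by an extension of $G_{\Gamma,\sigma}$ by a unipotent group. Hence $A^*(BG_{\Gamma,\sigma})$ surjects onto its Chow ring.

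On $\fT^M(\Gamma,\sigma)$, each member of a block $B$ marks a point of $\LL_B$. The first coordinates of these points, modulo translation, give a section of $\bigoplus_B(\C^B/\C)\otimes V_B$. Where it vanishes, two different children or legs of some vertex $y$ have the same first coordinate. Its zero locus therefore maps into $Z$, and in fact into the union of the piece $(\Gamma,\sigma)$ and later pieces.

Over the stratum of $\Gamma$ the section is transverse, and its zero locus maps isomorphically over the piece $(\Gamma,\sigma)$. By Lemma \ref{excision}(2), the localized Euler classes of these sections, multiplied by the classes $\alpha$, generate $A_*(Z)$. Their images in $A^*(\fT^M)$ are the classes of type (I).
\end{proof}

\section{Euler classes on Hilbert schemes of nodal curves}

The aim of this section is Theorem \ref{product}. We first find the effect of twisting the line bundle and of attaching tails. In each case the answer is a universal series, which we identify on $\PP^1$. We then build the universal curve by attaching tails.

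\subsection{Notation}

Let $C\to S$ be a projective family of nodal curves over a smooth stack, and let $L$ be a line bundle on $C$. The map $\pi:\Hilb^j=\Hilb^j(C/S)\to S$ is proper and flat. Its fibers are reduced local complete intersections of dimension $j$, in which the subschemes avoiding the nodes are dense \cite{AIK,BGS}. Hence
$$\rho(C,L)=\sum_{j\ge0}u^j\,\pi_*\big(e(L^{[j]})^N\cap[\Hilb^j]\big)\in A^*(S)[[u]]$$
commutes with base change.

Let $p:S'\to C$ be a closed embedding into the smooth locus, with $S'\to S$ finite \'etale. All norms in the next two subsections are along this cover. Put $h=c_1(p^*L)$ and $\tau=c_1(p^*T_{C/S})$. On $\Hilb^j\times_SS'$, let $\zeta$ be the class of the divisor $\{p\in D\}$, where $D$ is the universal subscheme. Let $z$ be the first Chern class of an auxiliary line bundle on $S'$.

Let $\Lambda$ and $\Lambda_0$ be the localizations of $\Z[h,\tau,z,\zeta]$ and $\Z[h,\tau,z]$ at the homogeneous polynomials that are monic in $h$. To use these denominators, we replace $S$ by $S\times B\G_m$ and twist $L$ by the standard character $\chi$. The norm of a denominator is then monic in $\chi$, so it is invertible as a Laurent series in $\chi^{-1}$. Our final identities have no denominators, and we may set $\chi=0$ in them.

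\subsection{Twisting the line bundle}

\begin{lemma}\label{insertion}
For each $\theta\in\Lambda[[u]]$ there is $\langle\theta\rangle\in\Lambda_0[[u]]$, depending only on $\theta$ and $N$, such that
$$\sum_ju^j\,\pi_*\big(e(L^{[j]})^N\Nm\theta\big)=\rho(C,L)\cdot\Nm\langle\theta\rangle.$$
Different series $\theta$ may be used on different components of $S'$.
\end{lemma}
\begin{proof}
For a single section $p$, we have $L(p)^{[j]}-L^{[j]}=L(p)|_p\otimes(\OO-\OO(-\zeta))$ in $K$-theory. Filtering by the order of the pole, for any locally constant function $k\ge0$ on $S'$ we get
\begin{equation}\label{shift}
e\big(L(kp)^{[j]}\big)=e(L^{[j]})\cdot\Nm\prod_{i=1}^k\frac{h+i\tau}{h+i\tau-\zeta}.
\end{equation}
Put
$$\Theta_k=\frac{\prod_{i=0}^{k-1}(\zeta-i\tau)}{\prod_{i=1}^k(h+i\tau-\zeta)^N}.$$
Let $|k|$ be the degree of $kp$. Adding $kp$ embeds $\Hilb^{j-|k|}$ in $\Hilb^j$ as the zero locus of a section of $\OO(D)|_{kp}$. This section is regular, since its zero locus has the expected codimension in a Cohen--Macaulay stack. So the class of the locus is $\Nm\prod_{i<k}(\zeta-i\tau)$. On the locus, $L(kp)^{[j]}$ is an extension of $L(kp)|_{kp}$ by $L^{[j-|k|]}$. With \eqref{shift} this gives
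\begin{equation}\label{theta}
\pi_*\big(e(L^{[j]})^N\Nm\Theta_k\big)=\pi_*\big(e(L^{[j-|k|]})^N\big).
\end{equation}
If $|k|>j$ the locus is empty and $\Nm\Theta_k=0$.

We have $\Lambda=\Lambda_0\oplus(\zeta-k\tau)\Lambda$, and $\Theta_{k+1}$ is a unit times $(\zeta-k\tau)\Theta_k$. So there are unique $\theta_k\in\Lambda_0[[u]]$ with $\theta\equiv\sum_{k\le j}\theta_k\Theta_k$ modulo $\Theta_{j+1}$ for all $j$. Expand $\Nm\theta$ by Proposition \ref{norms}(4) and apply \eqref{theta} to each term. This proves the lemma with $\langle\theta\rangle=\sum\theta_ku^k$.
\end{proof}

\begin{lemma}\label{twist}
For $a\ge0$ we have $K_a\in\Z[h,z][[u]]$, and
$$\rho(C,L(ap))=\rho(C,L)\cdot\Nm K_a(h,\tau).$$
\end{lemma}
\begin{proof}
By \eqref{shift} and Lemma \ref{insertion}, the formula holds with some universal series in place of $K_a$. To find it, take $C=\PP^1$ over $B\G_m^2$, with $p=0$ of tangent weight $\tau$ and with $L$ trivial of weight $h$.

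The fixed points of $\Hilb^j$ are the divisors $b\cdot0+(j-b)\cdot\infty$. The part at $0$ contributes the tangent weights $\tau,2\tau,\dots,b\tau$. It contributes the weights $h+a\tau-i\tau$, for $0\le i<b$, to $L(ap)^{[j]}$. By localization, $\rho(C,L(ap))=G(h,-\tau)\,G(h+a\tau,\tau)$.

The universal series is therefore $K_a(h,\tau)$. It is integral because it is the ratio of two series in $1+u\,\Z[h,\tau][[u]]$.
\end{proof}

We write $\rho_0(h,\tau)=G(h,-\tau)G(h,\tau)$ for the series of this trivial bundle on $\PP^1$.

\subsection{Attaching tails}

Let $V$ be a line bundle on $S'$ with $c_1(V)=z$, and let $P\to S'$ be its projective completion. Let $C'$ be obtained by gluing $\infty\in P$ to $p\in C$, and let $\mu:C'\to C$ contract $P$.

\begin{lemma}\label{tails}
There is a universal series $\Phi\in1+(\tau-z)h^N\,\Z[h,\tau,z][[u]]$ such that
$$\rho(C',\mu^*L)=\rho(C,L)\cdot\Nm\Phi(h,\tau,z).$$
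Moreover $\rho_0\equiv1$ modulo $h^N$.
\end{lemma}
\begin{proof}
Fix $i$ and a function $b$ on the fibers of $S'\to S$, with $i+|b|=j$. \'Etale locally, $S'$ is a union of sections. For each of them, let $g$ and $g'$ be the equations of $\{p\in D\}$ and $\{\infty\in D'\}$ on $\Hilb^i(C)\times_S\Hilb^b(P)$. Blow up $(g,g')$, with exceptional divisor $\mathcal E$. Let $Z$ be the fiber product of these blow-ups over $\Hilb^i(C)$. Globally it is a Weil restriction.

All the $g$ and $g'$ together form a regular sequence. So $Z$ is birational to $\Hilb^i(C)\times\prod\Hilb^b(P)$. It is the zero locus of a regular section on the Weil restriction of a tower of projective bundles built from $V$ and $\OO(\zeta)$.

Taking differences of values at the nodes gives a surjection
$$\OO_D\oplus\bigoplus\OO_{D'}\longrightarrow\bigoplus\OO_{\mathcal E}$$
over $Z$. Its kernel is a quotient of $\OO_{C'}$, because $(g,g')$ is the ideal of $\mathcal E$. It is locally free of rank $j$ over $Z$, because each $\mathcal E$ is Cartier. We obtain maps $Z\to\Hilb^j(C')$. As $i$ and $b$ vary, they are jointly an isomorphism over the dense locus of subschemes avoiding the new nodes. On $Z$ we have
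$$e\big((\mu^*L)^{[j]}\big)=e(L^{[i]})\cdot\Nm\Big(e\big((\mu^*L|_P)^{[b]}\big)\,\frac{h-\mathcal E}{h}\Big).$$

Raise this to the power $N$ and push it forward to $\Hilb^i(C)$. By Proposition \ref{norms}(3), applied to the universal tower of projective bundles, the result is $e(L^{[i]})^N\Nm\theta^{(b)}$ for universal elements $\theta^{(b)}\in\Lambda$. Lemma \ref{insertion} now gives the formula with $\Phi=\langle\sum_b\theta^{(b)}u^b\rangle$.

To study $\Phi$, take $C=\PP^1$ over $B\G_m^3$, with one tail at $0$ and $L$ trivial of weight $h$. Then $\Phi=\rho(C',\mu^*L)/\rho_0$ is integral. For $j>0$ the bundle $\OO^{[j]}$ has a trivial line subbundle, so numerator and denominator are both $1$ modulo $h^N$. On the subtorus $\tau=z$, the curve $C'$ is an equivariant degeneration of $C$ over a line with trivial action, so $\Phi=1$ there. Hence $(\tau-z)h^N$ divides $\Phi-1$.
\end{proof}

\subsection{A formula for the universal curve}

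Let $J\subset A^*(\fT^1)$ be the subgroup generated by the classes of type (II). It contains $\xi_*(\beta\Nm_{v\in\sigma}H_v^N)$ for \emph{every} $\beta\in A^*(\fT^1(\Gamma,\sigma))$. Indeed, by Lemma \ref{excision}(2), $\beta$ is a sum of pushforwards from strata of classes pulled back from the corresponding classifying stacks. Each summand gives a class of type (II) for a tree that contracts to $\Gamma$. In particular $J$ is an ideal.

\begin{theorem}[Product formula]\label{product}
The universal pair over $\fT^1$ satisfies
$$\rho(C,L)=R\cdot\rho_0(H,\psi)\cdot\Pi\big(\Phi(H_w,\psi_w+T_w,\psi_w)\big).$$
In particular $\rho(C,L)\equiv R$ modulo $J$.
\end{theorem}
\begin{proof}
Let $\fW$ be defined like $\fT^1$, except that a leg is only assigned to a vertex and has no position. It is a smooth quotient stack by the proof of Proposition \ref{curves}. The pair $(C,L)$ is pulled back along the smooth map $\fT^1\to\fW$.

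The \emph{size} of an edge $w$ is $D_w$ plus the number of legs beyond it. By stability, sizes are positive and strictly decrease away from the root. Let $\fW_k\subset\fW$ be the open substack where all edges have size at least $k$. There the edges of size $k$ lead to leaves. Deleting those leaves, and giving their degrees and legs to their parents, defines a smooth map $c:\fW_k\to\fW_{k+1}$.

Let $\Pi_k$ be the product over the nodes that uses the series
$$\Psi_w=\Phi(H_w,\psi_{w^-},\psi_w)\,\frac{K_{D_w}(H_w,\psi_w)}{K_{D_w}(H_w,\psi_{w^-})}$$
on edges of size $k$, and $1$ on the other edges. We claim that on $\fW_k$
\begin{equation}\label{step}
\rho=c^*\rho\cdot\Pi_k.
\end{equation}

Stratify $\fW_k$ by the number of edges of size $k$. Over a stratum, choose a point $q'_w\ne q_w$ on each of the corresponding tails. This is an affine bundle, so it does not change the Chow ring. Each tail is now determined by the line bundle of class $T_w$, so the resulting stack has the form $X$ of Lemma \ref{wreath}. The Euler class $\Nm T_w$ of the normal bundle is therefore not a zero divisor. By Lemma \ref{excision}(1), it suffices to check \eqref{step} on these stacks, where $\Pi_k$ restricts to $\Nm\Psi_w$.

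There the universal curve is $C'=C\cup P$, where $C$ is pulled back along $c$. Let $L'$ be the universal bundle on $C'$, and let $L_0=L'|_C$. Comparing multidegrees and fibers at $p_0$, we find
$$L'=\mu^*L_0\Big(\sum D_wq'_w\Big),\qquad c^*L=L_0\Big(\sum D_wq_w\Big).$$
The tangent line of $P$ at $q'_w$ has class $\psi_w$, and that of $C$ at $q_w$ has class $\psi_{w^-}$. The fiber of $L_0$ at $q_w$ has class $H_w$. Lemmas \ref{twist} and \ref{tails} give
\begin{align*}
\rho(C',L')&=\rho(C,L_0)\cdot\Nm\big(\Phi(H_w,\psi_{w^-},\psi_w)\,K_{D_w}(H_w,\psi_w)\big),\\
\rho(C,c^*L)&=\rho(C,L_0)\cdot\Nm K_{D_w}(H_w,\psi_{w^-}).
\end{align*}
This proves \eqref{step}.

The map $c$ preserves the edges of size $l>k$ together with their $D_w$, $\HH_w$, $V_w$ and $t_w$. So $c^*\Pi_l=\Pi_l$. For large $k$ the curve over $\fW_k$ is smooth, and $\rho=\rho_0(H,\psi)K_d(H,\psi)$ there. By descending induction, $\rho=\rho_0K_d\prod_k\Pi_k$ on $\fW_1=\fW$.

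The formula follows by pulling back to $\fT^1$ and using the multiplicativity of $\Pi$. By Lemma \ref{tails}, its last two factors are $1$ modulo $J$.
\end{proof}

\begin{remark}
For $N=2$, the coefficient of $u$ says that $\pi_*(c_1(L)^2)=2dH+d^2\psi-\sum_wD_w^2T_w$. This agrees with the divisor relation of \cite{Pan}.
\end{remark}

\section{The Chow ring of the space of stable maps}

In this section we remove the base points and prove the main theorem. A line bundle of nonnegative multidegree on a nodal curve of genus zero is globally generated and has no $H^1$. So $E$ is a vector bundle on $\fT^1$. We have $\Mb=E^{\oplus N}\smallsetminus\mathcal B$, where $\mathcal B$ is the locus of tuples $f$ of sections with a common zero. Thus there is an exact sequence
$$A_*(\mathcal B)\longrightarrow A^*(\fT^1)\longrightarrow A^*(\Mb)\longrightarrow0.$$

\subsection{The base point locus}

For a vertex $v$ of $\Gamma$, write $\rho(C_v,L|_{C_v})=\sum_j\rho_{v,j}u^j$.

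\begin{proposition}\label{base}
The image of $A_*(\mathcal B)$ is generated as a group by $J$ and the classes $\xi_*(\alpha\cdot\Nm_v\rho_{v,\sigma(v)})$, with $\sigma$ of type \textup{(III)} and $\alpha\in A^*(BG_{\Gamma,\sigma})$.
\end{proposition}
\begin{proof}
The class $\Nm_{v\in\sigma}H_v^N$ is the Euler class of a bundle with the section $(f(q_v))_{v\in\sigma}$. This section vanishes only over $\mathcal B$, so the image contains $J$.

For a point of $\mathcal B$ with tree $\Gamma$, let $Z\subset C$ be the union of the components and of the points $q_v$ on which $f$ vanishes identically. If $Z$ is empty, let $\sigma(v)\le d_v$ be the length of the base scheme on $C_v$. Stratify $\mathcal B$ by the types of $(\Gamma,Z)$ and $(\Gamma,\sigma)$. Order the pieces by the number of edges, then by the number of components and points $q_v$ contained in $Z$, and then by $\sum\sigma(v)$. We apply Lemma \ref{excision}(2).

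\emph{Pieces with $Z\neq\emptyset$.} Over $\fT^1(\Gamma,Z)$, the set $Z$ extends to a flat family, a union of subcurves $C_v$ and sections $q_v$. Let $F$ be the vector bundle with fibers $H^0(Z,L)$. Restricting $f$ to $Z$ gives a section of $F^{\oplus N}$, whose zero locus maps into our piece and later pieces.

At a point of our piece, $L\otimes I_Z$ is the pushforward of a line bundle from a disjoint union of nodal genus zero curves. On each component, some entry of $f$ gives a nonzero section of this bundle. Hence $H^1(L\otimes I_Z)=0$, and $E\to F$ is surjective there. So the section is transverse along the piece, and the piece is open in a vector bundle over the open stratum of $\fT^1(\Gamma,Z)$. The localized Euler class, multiplied by classes from $BG_{\Gamma,Z}$, therefore restricts to generators of its Chow group.

Each connected component of $Z$ has a point $q_v$ nearest to the root, and $F$ surjects onto the sum of the fibers of $L$ at these points. So $e(F)^N$ is a multiple of $\Nm H_v^N$ over a nonempty set of vertices. These generators thus map into $J$.

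\emph{Pieces with $Z=\emptyset$.} Over $\fT^1(\Gamma,\sigma)$, form $E^{\oplus N}\times\prod_v\Hilb^{\sigma(v)}(C_v)$, where the product is a Weil restriction. Restricting $f$ to the universal subschemes $D_v$ gives a section of $\bigoplus_v(L^{[\sigma(v)]})^{\oplus N}$. Its zero locus $W$ is proper and representable over $\mathcal B$, and maps into our piece and later pieces.

Every field-valued point of the piece lifts uniquely to $W$, by taking its base scheme. So the preimage $W^\circ$ of the piece has the same Chow groups as the piece. On $W^\circ$ the divisor $D=\sum D_v$ avoids the points $q_v$, and $L(-D)$ has nonnegative multidegree. Hence the section is transverse there. Moreover $W^\circ$ is open in a vector bundle over an open substack of the affine bundle $\prod_v\Hilb^{\sigma(v)}(\LL_v)$.

As before, the localized Euler class times the classes $\alpha$ restricts to generators. By Proposition \ref{norms}(2) and (3), the images of these generators are $\xi_*(\alpha\Nm_v\rho_{v,\sigma(v)})$. Here (3) applies because each $C_v$ is a versal deformation of its nodes, so its relative Hilbert schemes are smooth \cite{Ran}, and different vertices have independent smoothing parameters.
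\end{proof}

\subsection{The presentation}

\begin{theorem}[Chow ring of the space of stable maps]\label{main}
For all $n\ge0$ and $r,d\ge1$ there is an isomorphism of graded rings
$$A^*\big(\Mb_{0,n+1}(\PP^r,d)\big)\cong\cS/\mathcal I,$$
where $\mathcal I$ is generated as a group by the classes $\xi_*(\alpha\cdot\varrho_\sigma)$ of types \textup{(I)}, \textup{(II)} and \textup{(III)}.
\end{theorem}
\begin{proof}
By Theorem \ref{collisions} and Proposition \ref{base}, it remains to show that
$$\xi_*\big(\alpha\Nm_v\rho_{v,\sigma(v)}\big)\equiv\xi_*\big(\alpha\Nm_vR_{v,\sigma(v)}\big)\pmod J.$$
Apply Theorem \ref{product} to each vertex. It gives $\rho_{v,\sigma(v)}=R_{v,\sigma(v)}+\delta_v$, where $\delta_v$ is pushed forward from strata of degenerations of $C_v$. On each such stratum, the class pushed forward is a multiple of $\Nm H_w^N$ over a nonempty set of vertices of $C_v$.

By Proposition \ref{norms}(4), the difference of the two norms is a sum of transfers of multiples of $\Nm_{v\in A}\delta_v$, with $A$ nonempty. Strata for different vertices involve disjoint sets of nodes, so they are transverse. By Proposition \ref{norms}(3), $\Nm_{v\in A}\delta_v$ is then pushed forward from finite \'etale covers of stacks $\fT^1(\Gamma',\sigma')$ with $\sigma'$ of type (II), and on each it is a multiple of $\Nm_{w\in\sigma'}H_w^N$. So the difference pushes forward into $J$.
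\end{proof}

\subsection{Examples in degrees one and two}

\begin{example}
For $d=1$ and $n=0$ there is a single tree, and we get
$$A^*\big(\Mb_{0,1}(\PP^r,1)\big)=\frac{\Z[H,\psi]}{\big(H^N,\ ((H+\psi)^N-H^N)/\psi\big)}.$$
This is the Chow ring of the variety of pointed lines in $\PP^r$.
\end{example}

\begin{example}
Let $d=2$ and $n=0$. There are three trees $\Gamma_0,\Gamma_1,\Gamma_2$, where $\Gamma_i$ has $i$ tails of degree one. We have $A^*(B\Aut\Gamma_2)=\Z[\epsilon]/(2\epsilon)$. Put $\delta=[\Gamma_1,1,1]$ and $\eta=[\Gamma_2,1,1]$. The only decoration of type (I) is on $\Gamma_2$, with $\varrho_\sigma=\psi+\epsilon$. So the ring is generated by $H,\psi,\delta,\eta$, and $2\psi\eta=0$.

Now let $r=1$, so that $H^2=0$. We have $H_w=H+\psi$ on each tail, and
\begin{align*}
K_1(h,z)&=1+(2h+z)u-h^2u^2+\cdots,\\
K_2(H,\psi)&=1+(4H+4\psi)u+(2\psi^2+6H\psi)u^2+\cdots.
\end{align*}
The relations of type (III) for $\Gamma_0$ are therefore
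$$4H+4\psi-\delta,\qquad 2\psi^2+6H\psi-(2H+\psi)\delta+\eta.$$
They give $\delta=4(H+\psi)$ and $\eta=2\psi^2+6H\psi$, so $2\psi\eta=4(H+\psi)^3$. We obtain a surjection
$$\frac{\Z[H,\psi]}{\big(H^2,\ 4(H+\psi)^3\big)}\longrightarrow A^*\big(\Mb_{0,1}(\PP^1,2)\big).$$

An independent computation shows that it is an isomorphism. The stack parametrizes a nonzero binary quadratic form $q$ and a point $(x,y)$ of the curve $y^2=q(x)$, up to scaling. So it is a $\mathcal P(1,2,2)$-bundle over $\PP^1$, with homogeneous pieces $\OO(1)$ and $\OO(-1)^{\oplus2}$. By \cite[Section 3]{AO}, the Chow ring of such a bundle is $A^*(\PP^1)[t]$ modulo the top equivariant Chern class. This class is $(t+H)(2t-H)^2=4t^3$, and $\psi=t-H$ by Riemann--Hurwitz.
\end{example}

\section{Extension to maps without markings}\label{sec:unmarked}

Write $\Mb_k=\Mb_{0,k}(\PP^r,d)$. Let $\pi:\Mb_1\to\Mb_0$ and $\pi_1,\pi_2:\Mb_2\to\Mb_1$ be the forgetful maps. Theorem \ref{main} computes the Chow rings of $\Mb_1$ and $\Mb_2$.

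\begin{proposition}
For $d$ odd, $\pi^*$ identifies $A^*(\Mb_0)$ with the subring
$$\{\alpha\in A^*(\Mb_1):\pi_1^*\alpha=\pi_2^*\alpha\}.$$
For $d$ even the same holds after inverting $2$.
\end{proposition}
\begin{proof}
On the fibers of the universal curve $\pi$, the classes $H$ and $\psi$ have degrees $d$ and $-2$. Put $\gamma=H+\frac{d-1}2\psi$ for $d$ odd and $\gamma=-\psi/2$ for $d$ even. Then $\pi_*\gamma=1$, so $\pi^*$ is injective.

The map $\Mb_2\to\Mb_1\times_{\Mb_0}\Mb_1$ is proper, representable and birational. Hence $\pi_{1*}\pi_2^*=\pi^*\pi_*$. If $\pi_1^*\alpha=\pi_2^*\alpha$, then
$$\alpha=\pi_{1*}(\pi_1^*\alpha\cdot\pi_2^*\gamma)=\pi_{1*}\pi_2^*(\alpha\gamma)=\pi^*\pi_*(\alpha\gamma).$$
The reverse inclusion follows from $\pi\pi_1=\pi\pi_2$.
\end{proof}

We do not determine the $2$-primary part of $A^*(\Mb_0)$ for even $d$.

\begin{thebibliography}{EHKV01}

\bibitem[AB83]{AB} M. Atiyah and R. Bott, \emph{The Yang--Mills equations over Riemann surfaces}, Philos. Trans. Roy. Soc. London Ser. A \textbf{308} (1983).

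\bibitem[AIK77]{AIK} A. Altman, A. Iarrobino, and S. Kleiman, \emph{Irreducibility of the compactified Jacobian}, Real and complex singularities (Oslo, 1976), 1977.

\bibitem[AO25]{AO} V. Arena and S. Obinna, \emph{The integral Chow ring of weighted blow-ups}, Algebra Number Theory \textbf{19} (2025).

\bibitem[BGS81]{BGS} J. Brian\c con, M. Granger, and J.-P. Speder, \emph{Sur le sch\'ema de Hilbert d'une courbe plane}, Ann. Sci. \'Ecole Norm. Sup. \textbf{14} (1981).

\bibitem[BH21]{BH} T. Bachmann and M. Hoyois, \emph{Norms in motivic homotopy theory}, Ast\'erisque \textbf{425} (2021).

\bibitem[BO03]{BO} K. Behrend and A. O'Halloran, \emph{On the cohomology of stable map spaces}, Invent. Math. \textbf{154} (2003).

\bibitem[BS23]{BS} Y. Bae and J. Schmitt, \emph{Chow rings of stacks of prestable curves II}, J. Reine Angew. Math. \textbf{800} (2023).

\bibitem[CF23]{CF23} R. Cavalieri and D. Fulghesu, \emph{The integral Chow ring of $\mathcal M_0(\PP^r,d)$, for $d$ odd}, Compos. Math. \textbf{159} (2023).

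\bibitem[CF26]{CF26} R. Cavalieri and D. Fulghesu, \emph{The integral Chow ring of $\mathcal M_0(\PP^r,2)$}, arXiv:2604.19713.

\bibitem[CGK09]{CGK} L. Chen, A. Gibney, and D. Krashen, \emph{Pointed trees of projective spaces}, J. Algebraic Geom. \textbf{18} (2009).

\bibitem[EG98]{EG} D. Edidin and W. Graham, \emph{Equivariant intersection theory}, Invent. Math. \textbf{131} (1998).

\bibitem[EHKV01]{EHKV} D. Edidin, B. Hassett, A. Kresch, and A. Vistoli, \emph{Brauer groups and quotient stacks}, Amer. J. Math. \textbf{123} (2001).

\bibitem[FM87]{FM} W. Fulton and R. MacPherson, \emph{Characteristic classes of direct image bundles for covering maps}, Ann. of Math. \textbf{125} (1987).

\bibitem[FY04]{FY} E. M. Feichtner and S. Yuzvinsky, \emph{Chow rings of toric varieties defined by atomic lattices}, Invent. Math. \textbf{155} (2004).

\bibitem[Kee92]{Keel} S. Keel, \emph{Intersection theory of moduli space of stable $n$-pointed curves of genus zero}, Trans. Amer. Math. Soc. \textbf{330} (1992).

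\bibitem[MM07]{MM07} A. Musta\c t\u a and M. A. Musta\c t\u a, \emph{Intermediate moduli spaces of stable maps}, Invent. Math. \textbf{167} (2007).

\bibitem[MM08]{MM08} A. M. Musta\c t\u a and A. Musta\c t\u a, \emph{The Chow ring of $\overline M_{0,m}(\PP^n,d)$}, J. Reine Angew. Math. \textbf{615} (2008).

\bibitem[MPS23]{MPS} S. Molcho, R. Pandharipande, and J. Schmitt, \emph{The Hodge bundle, the universal 0-section, and the log Chow ring of the moduli space of curves}, Compos. Math. \textbf{159} (2023).

\bibitem[Oes19]{Oes} J. Oesinghaus, \emph{Quasisymmetric functions and the Chow ring of the stack of expanded pairs}, Res. Math. Sci. \textbf{6} (2019).

\bibitem[Pan99]{Pan} R. Pandharipande, \emph{Intersections of $\mathbb Q$-divisors on Kontsevich's moduli space $\overline M_{0,n}(\PP^r,d)$ and enumerative geometry}, Trans. Amer. Math. Soc. \textbf{351} (1999).

\bibitem[Ran05]{Ran} Z. Ran, \emph{A note on Hilbert schemes of nodal curves}, J. Algebra \textbf{292} (2005).

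\bibitem[Tot99]{Tot} B. Totaro, \emph{The Chow ring of a classifying space}, Proc. Sympos. Pure Math. \textbf{67} (1999).

\bibitem[Vis98]{Vis} A. Vistoli, \emph{The Chow ring of $\mathcal M_2$}, Invent. Math. \textbf{131} (1998).

\end{thebibliography}
\end{document}
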